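\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

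\begin{document}
\title[Model H with thermal noise in two dimensions]{Model H with thermal noise in two dimensions: existence, uniqueness and exponential convergence to the Gibbs measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study model H of Hohenberg and Halperin on the two-dimensional torus. It couples a Cahn--Hilliard equation to the time-dependent Stokes equations through advection and capillary forces, and it is driven by the conservative space-time white noises of the fluctuation--dissipation relation. The unknowns are distributions, and the coupling terms have no meaning at a fixed time. We first show that Wick ordering of the potential is the only renormalisation needed: the Galerkin approximations converge in law to the unique energy solution, an irreversible Markov process that preserves the product of white noise and the $P(\varphi)_2$ measure. We then prove that every initial law of finite relative entropy converges to this measure exponentially fast. Viscosity, mobility, interface parameter and temperature are arbitrary.
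\end{abstract}
\maketitle

\section{Introduction}

Two fluids that do not mix separate into domains, which are carried by the flow and act back on it. Diffuse interface models describe this process through an order parameter $\varphi$, the local difference of the two concentrations, and the free energy
\[
\int\Big[\frac\beta2|\nabla\varphi|^2+F(\varphi)\Big]\dd x .
\]
Here $\beta>0$ fixes the width of the interface and $F$ is a double well. The order parameter is transported by the velocity $u$ of the mixture. It relaxes under the chemical potential $w=-\beta\Delta\varphi+F'(\varphi)$, by either the Allen--Cahn or the Cahn--Hilliard law, and it exerts on the fluid the capillary force $w\nabla\varphi$.

Since Cook \cite{Cook}, the main reason for adding noise to such equations has been to represent thermal agitation. The theory of the coupled stochastic systems has so far been developed for noises that are regular in space; see \cite{DGS,BN} for the construction of solutions and \cite{Qiu} for the existence of invariant measures. The starting point of this work is the paper of Di Primio, Scarpa and Zanella \cite{DSZ} on the two-dimensional Allen--Cahn--Navier--Stokes system with logarithmic potential. They construct ergodic invariant measures. They also prove uniqueness and asymptotic stability under Dirichlet conditions, when $\beta$ is large and enough velocity modes are forced.

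Thermal noise, however, is not regular in space. Its covariance is dictated by the dissipation, in such a way that the Gibbs measure should be the equilibrium state for all values of the parameters. The resulting description of a binary fluid is model H in the classification of Hohenberg and Halperin \cite{HH}. In dimensionless form it reads
\begin{equation}\label{H}
\begin{cases}
\mathrm du+[-\nu\Delta u+\nabla\pi-\lambda\,w\nabla\varphi]\dd t=\sqrt{2\nu}\,(-\Delta)^{1/2}\mathrm dW_1,\qquad \dv u=0,\\
\mathrm d\varphi+[\lambda\,u\cdot\nabla\varphi-\Delta w]\dd t=\sqrt2\,(-\Delta)^{1/2}\mathrm dW_2,\\
w=-\Delta\varphi+\wick{F'(\varphi)}.
\end{cases}
\end{equation}
The $W_i$ are independent cylindrical Wiener processes in $L^2$, $\nu>0$ is the viscosity, $\lambda\in\R$ is the coupling constant, and the colons denote Wick ordering. System \eqref{H} is the standard model for the dynamics of a fluid near its critical point. Our aim is to give it a meaning on the two-dimensional torus and to determine its long-time behaviour. To our knowledge neither has been done for $\lambda\ne0$.

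For $\lambda=0$ the velocity is an Ornstein--Uhlenbeck process and $\varphi$ solves the conservative stochastic Cahn--Hilliard equation. R\"ockner, Yang and Zhu \cite{RYZ} solved this equation and proved its exponential ergodicity, using the methods developed for stochastic quantisation in \cite{AR,DD}. For singular equations with a measure-preserving quadratic drift there is the theory of energy solutions, introduced in \cite{GoJ,GuJ} and developed in \cite{GP,GPP}. It was applied to a single hyperviscous fluid in \cite{GT}.

The coupling raises two difficulties. The first is its singularity. At equilibrium $u$ is a white noise in space and $\varphi$ is as rough as the free field. With a cut-off at frequency $n$, the variance of a Fourier mode of $u\cdot\nabla\varphi$ grows like $\log n$, and that of the capillary force like $n^2$. Only time integrals can converge. The pathwise theories \cite{Hairer,GIP} are built on a single space-time scaling, whereas a mode of frequency $k$ relaxes at rate $|k|^2$ in the first equation and $|k|^4$ in the second. The second difficulty is that the Gibbs measure $\mu$ is not Gaussian. The uniqueness proofs in \cite{GP,GPP,GT} rest on the Wiener chaos decomposition of the invariant measure, which is not available here.

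We write the generator in divergence form, as $\dv_\mu((1+\lambda\A)D)$ with $\A$ antisymmetric. The operator $\A$ suggested by the Poisson bracket contains multiplication by $\varphi$ as a map from $H^1$ to $L^2$, and so it is unbounded at almost every configuration. But the generator does not determine $\A$. The transport of small scales by large ones is nearly a rotation of phase space that preserves $\mu$, and this rotation can be moved to another block of $\A$. The new operator is bounded at almost every configuration. We then construct a function $\Theta$ of finite Dirichlet energy that controls both $\|\A\|$ and the density of $\mu$. On its sublevel sets the problem is a sectorial one with a Gaussian reference measure, up to bounded factors. Antisymmetric matrices are a classical tool for divergence-free drifts in finite dimensions \cite{Osada,Zhikov}. Gr\"afner and Perkowski \cite{GrP} combined them with cut-offs to prove uniqueness of energy solutions of singular SDEs, and Section~\ref{sec:uniq} adapts that idea.

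\smallskip\noindent\textbf{Main results.} For all $\nu>0$, all $\lambda\in\R$ and every non-constant polynomial $F$ bounded from below, we obtain the following.
\begin{itemize}
\item The generator of \eqref{H} has a divergence form with locally bounded antisymmetric part (Proposition~\ref{prop:div}).
\item System \eqref{H} has global energy solutions, with no renormalisation of viscosity, mobility or coupling (Theorem~\ref{thm:ex}).
\item Energy solutions are unique in law and Markov, $\mu$ is invariant, and the whole sequence of Galerkin approximations converges (Theorem~\ref{thm:uniq}). For $\lambda\ne0$ the limit is irreversible (Proposition~\ref{prop:irr}).
\item Relative entropy with respect to $\mu$ decays exponentially, at a rate independent of $\lambda$ (Theorem~\ref{thm:erg}).
\end{itemize}

These results have three limitations. First, the initial law must be absolutely continuous with respect to $\mu$, and we do not prove pathwise uniqueness. Second, as in \cite{HH}, the term $(u\cdot\nabla)u$ is absent from \eqref{H}. We allow it in the approximations with a coefficient $o((\log N)^{-1/2})$, where $N$ is the cut-off. At order $(\log N)^{-1/2}$ it does not vanish even for a single fluid in the plane \cite{CK}. Third, we treat neither the Allen--Cahn law (see Remark~\ref{rem:AC}) nor the logarithmic potential, whose constraint $|\varphi|\le1$ is incompatible with the roughness of $\varphi$. Our theorems therefore do not contain those of \cite{DSZ}.

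\smallskip\noindent\textbf{Plan of the paper.} Section~\ref{sec:set} fixes the setting and the notion of solution. Section~\ref{sec:gen} constructs $\Theta$ and $\A$. Existence is proved in Section~\ref{sec:ex}, uniqueness in Section~\ref{sec:uniq}, and asymptotic stability in Section~\ref{sec:erg}. Appendices~\ref{app:A} and~\ref{app:B} contain the trilinear estimates and the a priori estimates for the approximations.

\section{Mathematical setting}\label{sec:set}

\subsection{Notation}
The torus $\T^2=(\R/2\pi\mathbb Z)^2$ carries its normalised Lebesgue measure, and $\ip\cdot\cdot$ is the $L^2$ pairing. We write $H^s$ for the real distributions of mean zero with $\|f\|_s^2=\sum_k|k|^{2s}|\hat f(k)|^2<\infty$, and $\bH^s$ for the corresponding solenoidal vector fields. The projection on the frequencies $0<|k|\le N$ is $\Pi_N$; on vector fields it includes the Leray projection. For $j\ge0$, $f_j$ is the part of $f$ with frequencies $2^{j-1}<|k|\le2^j$, and $\|f\|_B=\sup_j\|f_j\|_0$.

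Let $(e_a)$ be the orthonormal basis of $\bH^0$ made of the fields $\sqrt2\,|k|^{-1}k^\perp\cos(k\cdot x)$ and $\sqrt2\,|k|^{-1}k^\perp\sin(k\cdot x)$. We write $k_a$ for the frequency of $e_a$, $u_a=\ip u{e_a}$ and $\partial_a=\partial/\partial u_a$. The integral of $f$ against a measure $\rho$ is $\rho(f)$. Constants $C$ may depend on the structural parameters, but not on cut-offs unless indicated.

\subsection{Functional spaces}
Fix $\kappa\in(0,1)$. The state space is $E=\bH^{-1-\kappa}\times H^{-\kappa}$, with points $x=(u,\varphi)$, and $E_N=\Pi_NE$. Functions on $E_N$ are regarded as functions on $E$ through $\Pi_N$. Let $\C$ be the algebra of smooth functions on some $E_N$ whose derivatives of all orders grow at most polynomially, and let $\C_b$ consist of its bounded elements. For $f\in\C$, $Df=(D_uf,D_\varphi f)$ is the pair of $L^2$-gradients. We measure it in the Hilbert space $\HH=\bH^1\times H^1$, with
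\[
(\zeta,\zeta')=\nu\ip{\nabla h}{\nabla h'}+\ip{\nabla\psi}{\nabla\psi'},\qquad|\zeta|^2=(\zeta,\zeta),\qquad\zeta=(h,\psi),\ \zeta'=(h',\psi').
\]

\subsection{Assumptions}
Throughout the paper we assume the following.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\nu>0$, $\lambda\in\R$, and $F$ is a polynomial of even degree $d\ge2$ with positive leading coefficient.
\item The real numbers $\varepsilon_N$, $N\ge2$, satisfy $\varepsilon_N^2\log N\to0$. The choice $\varepsilon_N=0$ is allowed.
\end{enumerate}

\begin{remark}
The system with mobility $m$, interface parameter $\beta$ and temperature $T$ reduces to \eqref{H} if $u$ is measured in units of $\sqrt T$, $\varphi$ in units of $\sqrt{T/\beta}$ and time in units of $(m\beta)^{-1}$. This gives $\lambda=\sqrt T/(m\beta)$ and rescales $\nu$ and $F$. A non-zero mean $\bar\varphi$ is handled by replacing $F$ with $F(\bar\varphi+\cdot)$.
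\end{remark}

\subsection{Gibbs measures}
Let $\gamma$ be the centred Gaussian measure on $E$ under which $u$ and $\varphi$ are independent, $\ip uh$ has variance $\|h\|_0^2$ for solenoidal $h$, and $\ip\varphi\psi$ has variance $\|\psi\|_{-1}^2$. With $c_N=\sum_{0<|k|\le N}|k|^{-2}$ and $F_N=\exp(-\frac{c_N}2\partial_r^2)F$, set
\[
V_N(\varphi)=\int_{\T^2}F_N(\Pi_N\varphi),\qquad V_N'=D_\varphi V_N=\Pi_NF_N'(\Pi_N\varphi).
\]
We use the classical estimates of Nelson; see \cite[Chapter V]{Simon} and \cite{DD,OT}. Removing the mass and the zero mode from the covariance does not affect their proofs.

\begin{prop}\label{prop:nelson}
For every polynomial $F$ there are $\delta>0$, a real random variable $V$ and an $H^{-1}$-valued random variable $V'$ such that, for all $p<\infty$,
\[
\|V_N-V\|_{L^p(\gamma)}+\|V_N'-V'\|_{L^p(\gamma;H^{-1})}\le C_pN^{-\delta}.
\]
If $F$ is bounded from below, then $\sup_N\|e^{-V_N}\|_{L^p(\gamma)}<\infty$.
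\end{prop}

Put $V_\infty=V$ and $V'_\infty=V'$. For $N\le\infty$ let
\[
\mu_N=Z_N^{-1}e^{-V_N}\gamma,\qquad w_N=-\Delta\varphi+V_N',
\]
where $Z_N$ is the normalising constant. We write $\mu=\mu_\infty$ and $w=w_\infty$, and $\bar\mu_N$ for the image of $\mu_N$ in $E_N$. The densities $\mathrm d\mu_N/\mathrm d\gamma$ converge in every $L^p(\gamma)$. Hence bounds that hold in all $L^p(\gamma)$ also hold in all $L^p(\mu_N)$, uniformly in $N$. For $g\in\C$ and trigonometric polynomials $\psi\in H^1$,
\begin{equation}\label{ibp}
\mu_N(g\,u_a)=\mu_N(\partial_ag),\qquad\mu_N(g\ip{w_N}\psi)=\mu_N(\ip{D_\varphi g}\psi).
\end{equation}

By \eqref{ibp}, $D$ is closable in $L^2(\mu)$. Let $\W^1$ be the completion of $\C$ for the norm $\|f\|_{\W^1}^2=\mu(f^2+|Df|^2)$, and let $\W^{-1}\supset L^2(\mu)$ be its dual. The form $\mu((Df,Dg))$ on $\W^1$ is a symmetric Dirichlet form, and $D$ obeys the usual chain and product rules \cite{AR,MR}. Every bounded element of $\W^1$ is the limit, in $\W^1$ and almost everywhere, of a uniformly bounded sequence in $\C_b$.

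\subsection{Approximations and notion of solution}
For $2\le N<\infty$, let $X^N=(u,\varphi)$ solve in $E_N$ the system
\begin{equation}\label{gal}
\begin{cases}
\mathrm du+[-\nu\Delta u+\varepsilon_N\Pi_N(u\cdot\nabla u)-\lambda\Pi_N(w_N\nabla\varphi)]\dd t=\sqrt{2\nu}\,\Pi_N(-\Delta)^{1/2}\mathrm dW_1,\\
\mathrm d\varphi+[\lambda\Pi_N(u\cdot\nabla\varphi)-\Delta w_N]\dd t=\sqrt2\,\Pi_N(-\Delta)^{1/2}\mathrm dW_2 .
\end{cases}
\end{equation}
It is globally well posed and preserves $\bar\mu_N$ (Lemma~\ref{lem:basic}). For $f\in\C$, $N\le\infty$ and finite $n\le N$, define
\begin{align*}
S_Nf&=\nu\tr(-\Delta D_u^2f)+\tr(-\Delta D_\varphi^2f)+\nu\ip{\Delta u}{D_uf}+\ip{\Delta w_N}{D_\varphi f},\\
A_N^nf&=\ip{(\Pi_nw_N)\nabla\Pi_n\varphi}{\Pi_nD_uf}-\ip{\Pi_nu\cdot\nabla\Pi_n\varphi}{\Pi_nD_\varphi f},
\end{align*}
and $L_N^n=S_N+\lambda A_N^n$, $L^n=L_\infty^n$. The generator of \eqref{gal} is $L_N^N+\varepsilon_NK_N$, where $K_Nf=-\ip{u\cdot\nabla u}{D_uf}$ on $E_N$.

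For a smooth field $\Xi:E_N\to\Pi_N\HH$, define $\dv_N\Xi$ by $\mu_N(g\dv_N\Xi)=-\mu_N((\Xi,Dg))$ for all $g\in C_c^\infty(E_N)$. By \eqref{ibp}, $S_Nf=\dv_NDf$ on $E_N$. The following notion of solution is modelled on \cite{GP,GrP}.

\begin{defin}\label{def:sol}
A process $X$ with continuous paths in $E$ is an \emph{energy solution} of \eqref{H} if there are constants $K$ and $K_t$, $t\ge0$, such that:
\begin{enumerate}[label=(\alph*)]
\item the law of $X_t$ is bounded by $K\mu$ for every $t$;
\item $\E\big|\int_0^tG(X_s)\dd s\big|\le K_t\|G\|_{\W^{-1}}$ for every $t$ and every $G\in L^2(\mu)$;
\item for every $f\in\C$ and every $t$, the limit
\[
M_t^f=\lim_{n\to\infty}\Big[f(X_t)-f(X_0)-\int_0^tL^nf(X_s)\dd s\Big]
\]
exists in $L^1(\Omega)$, and $M^f$ is a martingale for the filtration of $X$.
\end{enumerate}
\end{defin}

\section{Results on the generator}\label{sec:gen}

\subsection{A localising function}
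The cut-offs we need cannot be built from $V$ itself, because $DV=(0,V')$ does not take values in $\HH$. High powers of the increments of $V_N$, however, have summable gradients.

\begin{lem}\label{lem:theta}
There are $\delta'>0$ and a function $\Theta\ge1$ with the following properties. For every $p<\infty$, $\Theta$ is a limit of elements of $\C$ in the norm $\|f\|_{L^p(\gamma)}+\|Df\|_{L^p(\gamma;\HH)}$. Moreover, $\gamma$-almost everywhere and for all $N\le\infty$,
\begin{equation}\label{theta}
\|u\|_{-2}+\|\varphi\|_B+|V_N|+\|V_N'\|_{-1}\le C\Theta,\qquad|V_N-V|\le C\Theta N^{-\delta'}.
\end{equation}
\end{lem}

\begin{proof}
Let $Q_N=\|\Pi_N\varphi\|_0^2-c_N$, which is $V_N$ for the polynomial $r^2$. Let $U_N=(V_N,Q_N,V_N')$, with values in the Hilbert space $\R^2\times H^{-1}$. For $N\ge2$, let $\hat N$ be the largest power of $2$ smaller than $N$. By Proposition~\ref{prop:nelson}, $\|U_N-U_{\hat N}\|_{L^p(\gamma)}\le C_pN^{-\delta}$ for some $\delta>0$. Since $\|\Pi_N\varphi\|_{L^\infty}\le CN^2\|\varphi\|_{-1}$, there is $a>0$ such that
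\[
\big|D|U_N-U_{\hat N}|^2\big|\le CN^a(1+\|\varphi\|_{-1})^d\,|U_N-U_{\hat N}|.
\]
Choose an integer $q$ with $(2q-1)\delta\ge a+3$, and set
\[
\Theta=1+\|u\|_{-2}^2+|U_1|^2+\sum_{N\ge2}N\,|U_N-U_{\hat N}|^{2q}.
\]
The $N$-th term belongs to $\C$, and both it and its gradient have norm at most $C_pN^{-2}$ in $L^p(\gamma)$. The function $\|u\|_{-2}^2$ is the limit of $\|\Pi_Nu\|^2_{-2}$ in the same norms. This proves the first assertion.

By construction, $|U_N-U_{\hat N}|\le(\Theta/N)^{1/2q}$. Summing over powers of $2$ gives $|U_N|\le C\Theta$ and $|V_N-V|\le C\Theta N^{-1/2q}$. Finally, $\|\varphi_0\|_0^2=Q_1+c_1$, and for $j\ge1$ we have $\|\varphi_j\|_0^2=Q_{2^j}-Q_{2^{j-1}}+c_{2^j}-c_{2^{j-1}}\le C\Theta$.
\end{proof}

Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(\Theta/R)$. Then $\chi_R$ is a limit of elements of $\C_b$ in the norms of Lemma~\ref{lem:theta}, and $\Theta|D\chi_R|\le C|D\Theta|\mathbf 1_{\{\Theta\ge R\}}$. Hence, as $R\to\infty$,
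\begin{equation}\label{cut}
\chi_R\to1\quad\text{and}\quad\Theta|D\chi_R|\to0\qquad\text{in $L^p(\gamma)$ and in $L^p(\mu_N)$, uniformly in $N\le\infty$}.
\end{equation}

\subsection{The divergence form}
The next proposition is the main step of the paper.

\begin{prop}\label{prop:div}
For $n\le N\le\infty$ there are measurable maps $\A_N^n$ from $E$ to the bounded antisymmetric operators on $\HH$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\|\A_N^n\|\le C\Theta$ almost everywhere.
\item If $\zeta\in\HH$ is a trigonometric polynomial and $n\le n'\le N$, then $|(\A_N^n-\A_N^{n'})\zeta|\le C_\zeta\Theta/n$ almost everywhere.
\item For $n<\infty$ and $f,g\in\C$,
\begin{equation}\label{divform}
\mu_N(g\,L_N^nf)=-\mu_N\big(((1+\lambda\A_N^n)Df,Dg)\big).
\end{equation}
\end{enumerate}
For finite $N$, $\A_N^n$ is a polynomial function on $E_N$ and its range lies in $\Pi_n\HH$.
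\end{prop}

\begin{proof}
\emph{Step 1: construction.} For $h$ solenoidal, the operator $M_h\eta=-h\cdot\nabla\eta$ is antisymmetric in $H^0$. Its Fourier matrix is
\[
m_h(p,k)=-i\,\hat h(p-k)\cdot k=-i\,\hat h(p-k)\cdot p .
\]
Let $\theta(p,k)=1$ if $|p-k|\le\frac12\min\{|p|,|k|\}$, and $\theta(p,k)=0$ otherwise. Define operators $B_h$ and $R_h=M_h+B_h\Delta$ by the matrices
\begin{equation}\label{BR}
b_h(p,k)=\frac{\theta(p,k)}{|p||k|}\,m_h(p,k),\qquad r_h(p,k)=\Big(1-\theta(p,k)\frac{|k|}{|p|}\Big)m_h(p,k).
\end{equation}
Since $\theta$ is even and symmetric, $B_h$ is real and antisymmetric. A superscript $n$ on $M$, $B$ or $R$ means that $|p|$, $|k|$ and $|p-k|$ are all restricted to be at most $n$. This preserves antisymmetry. Set
\begin{equation}\label{Y}
Y_h=R_h^n\varphi-B_h^nV_N',\qquad\text{so that}\qquad M_h^n\varphi=B_h^nw_N+Y_h\quad\text{for finite }n.
\end{equation}
We define $\A_N^n$ by the antisymmetric form
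\[
(\A_N^n\zeta,\zeta')=\ip{B_u^n\psi}{\psi'}+\ip{Y_h}{\psi'}-\ip{Y_{h'}}\psi,\qquad\zeta=(h,\psi),\ \zeta'=(h',\psi').
\]
Lemma~\ref{lem:tri} gives $\|\A_N^n\|\le C(\|u\|_{-2}+\|\varphi\|_B+\|V_N'\|_{-1})$, and its last part gives the corresponding bound on differences. Together with \eqref{theta}, this proves (i) and (ii).

\emph{Step 2: proof of \eqref{divform}.} Let $N<\infty$, so that all sums are finite, and write $Y_a=Y_{e_a}$. By \eqref{ibp}, $\mu_N(gS_Nf)=-\mu_N((Df,Dg))$. By \eqref{Y} and the antisymmetry of $B_h^n$,
\begin{align*}
A_N^nf&=\ip{M_u^n\varphi}{D_\varphi f}-\ip{M^n_{D_uf}\varphi}{w_N}\\
&=-\ip{w_N}{B_u^nD_\varphi f}+\sum_au_a\ip{Y_a}{D_\varphi f}-\sum_a\partial_af\,\ip{Y_a}{w_N}.
\end{align*}
We multiply by $g$ and apply \eqref{ibp} to each of the three terms. The trace of the product of an antisymmetric and a symmetric matrix is zero, so $\tr(B_u^nD_\varphi^2f)=0$ and
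\[
\mu_N\big(g\ip{w_N}{B_u^nD_\varphi f}\big)=\mu_N\big(\ip{B_u^nD_\varphi f}{D_\varphi g}\big).
\]
Put $J=\sum_a\ip{Y_a}{D_\varphi\partial_af}$. Since $Y_a$ does not depend on $u$,
\[
\sum_a\mu_N\big(g\,u_a\ip{Y_a}{D_\varphi f}\big)=\mu_N\big(\ip{Y_{D_ug}}{D_\varphi f}+gJ\big).
\]
The map $\varphi\mapsto Y_a=M^n_{e_a}\varphi-B^n_{e_a}w_N$ has zero Euclidean divergence, because $M^n_{e_a}$ and $B^n_{e_a}$ are antisymmetric and $D_\varphi w_N$ is symmetric. Therefore
\[
\sum_a\mu_N\big(g\,\partial_af\ip{Y_a}{w_N}\big)=\mu_N\big(\ip{Y_{D_uf}}{D_\varphi g}+gJ\big).
\]
The terms $gJ$ cancel, and we obtain $\mu_N(gA_N^nf)=-\mu_N((\A_N^nDf,Dg))$. The case $N=\infty$ follows by letting $N\to\infty$ with $n$, $f$, $g$ fixed, using Proposition~\ref{prop:nelson}.
\end{proof}

Write $\A=\A_\infty^\infty$ and $\M=1+\lambda\A$. Let $\W^1_\Theta\subset\W^1$ be the completion of $\C$ for the norm $\mu(f^2+\Theta^2|Df|^2)^{1/2}$. By (i), the formula
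\[
\ip{Lf}g=-\mu\big((\M Df,Dg)\big)
\]
defines a bounded operator $L:\W^1_\Theta\to\W^{-1}$. By (ii) and (iii),
\begin{equation}\label{Ln}
L^nf\to Lf\quad\text{in }\W^{-1}\qquad\text{for every }f\in\C .
\end{equation}

\begin{remark}\label{rem:AC}
For the Allen--Cahn law, the second component of $\HH$ would be $H^0$, and we would need $R_h\varphi\in L^2$. But $R_h$ is of order zero, so $\gamma(\|R_h^n\varphi\|_0^2)$ grows like $\log n$ even for smooth $h$. This suggests that the thermal Allen--Cahn system is critical in two dimensions. We do not study it here.
\end{remark}

\section{Existence of solutions}\label{sec:ex}

\begin{thm}\label{thm:ex}
Let $X^N$ solve \eqref{gal} with initial law $\rho_N\le K\bar\mu_N$, and suppose that $\rho_N\to\rho$ weakly on $E$. Then the laws of $X^N$ are tight in $C([0,\infty);E)$, and every limit point is the law of an energy solution $X=(u,\varphi)$ with initial law $\rho$. It can be realised together with independent cylindrical Wiener processes $W_1$, $W_2$ so that, for all trigonometric polynomials $(h,\psi)\in\HH$ and all $t\ge0$,
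\begin{align*}
\ip{u(t)-u(0)}h&=\nu\int_0^t\ip u{\Delta h}\dd s+\lambda\lim_{n\to\infty}\int_0^t\ip{(\Pi_nw)\nabla\Pi_n\varphi}h\dd s+\sqrt{2\nu}\,\ip{W_1(t)}{(-\Delta)^{1/2}h},\\
\ip{\varphi(t)-\varphi(0)}\psi&=\int_0^t\ip w{\Delta\psi}\dd s-\lambda\lim_{n\to\infty}\int_0^t\ip{\Pi_nu\cdot\nabla\Pi_n\varphi}\psi\dd s+\sqrt2\,\ip{W_2(t)}{(-\Delta)^{1/2}\psi},
\end{align*}
with limits in $L^1(\Omega)$.
\end{thm}

\begin{proof}
The law of $X^N$ is at most $K$ times that of the stationary solution. Hence the estimates of Appendix~\ref{app:B} apply to $X^N$, up to a factor depending on $K$.

\emph{Step 1: tightness.} Let $\ell(x)$ be a real Fourier coefficient of $u$ or of $\varphi$, with frequency $|k|\le N$. Put $\sigma_k=1$ in the first case and $\sigma_k=|k|^{-1}$ in the second. By Proposition~\ref{prop:div} and Lemma~\ref{lem:conv}, the drift of $\ell(X^N)$ is $\dv_N\Xi$ for a field with $\|\Xi\|_{L^p(\mu_N)}\le C_p|k|$. Its martingale part is a Brownian motion with variance at most $C|k|^2t$. Lemma~\ref{lem:ito} and the bound $\|\ell\|_{L^p(\mu_N)}\le C_p\sigma_k$ give
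\[
\|\ell(X^N_t)-\ell(X^N_s)\|_{L^p(\Omega)}\le C_p\min\{|k||t-s|^{1/2},\sigma_k\}\le C_p\,\sigma_k|k|^{\kappa/4}|t-s|^{\kappa/16}.
\]
Summing over $k$, the increments of $X^N$ have norm at most $C_p|t-s|^{\kappa/16}$ in $L^p(\Omega;\bH^{-1-\kappa/2}\times H^{-\kappa/2})$, and $X_0^N$ is bounded in the same space. Kolmogorov's criterion and the compactness of the embedding into $E$ prove tightness.

By Skorokhod's theorem we may assume that, along a subsequence, $X^N\to X$ almost surely, jointly with the Fourier coefficients of the driving noises. The law of $X^N_t$ is at most $K\bar\mu_N$, and $\bar\mu_N\to\mu$ weakly. Hence (a) holds.

\emph{Step 2: the martingale property.} Fix $f\in\C$ and a finite $n$. For large $N$, let $M^N$ be the martingale part of $f(X^N)$; it is bounded in $L^2(\Omega)$ at each time. Put
\[
M^{N,n}_t=f(X_t^N)-f(X_0^N)-\int_0^tL_N^nf(X^N_s)\dd s,
\]
and define $M^{\infty,n}$ in the same way from $X$ and $L^n$. We have $(L_N^N-L_N^n)f=\lambda\dv_N[(\A_N^N-\A_N^n)Df]$. Proposition~\ref{prop:div}(ii) and Lemmas~\ref{lem:ito} and~\ref{lem:conv} therefore give
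\[
\E|M_t^N-M_t^{N,n}|\le C_{f,t}\big(n^{-1}+|\varepsilon_N|\sqrt{\log N}\big).
\]
For finite $N_0\ge n$, the function $L^n_{N_0}f$ belongs to $\C$. By Proposition~\ref{prop:nelson},
\[
\sup_{N_0\le N\le\infty}\mu_N\big(|L_N^nf-L_{N_0}^nf|\big)\to0\qquad\text{as }N_0\to\infty .
\]
It follows that $M_t^{N,n}\to M_t^{\infty,n}$ in $L^1(\Omega)$. Thus $\limsup_N\E|M_t^N-M_t^{\infty,n}|\le C_{f,t}/n$. Both $(M_t^N)_N$ and $(M_t^{\infty,n})_n$ are then Cauchy sequences in $L^1(\Omega)$, with the same limit $M_t^f$. Testing against bounded continuous functionals of the past shows that $M^f$ is a martingale, which is (c). For linear $f$, $M^N$ is a linear functional of the noise, and we obtain the two equations in the statement.

\emph{Step 3: the energy estimate.} By (a) and density, it suffices to prove (b) for $G\in\C_b$. For large $N$, let $g_N=(1-S_N)^{-1}G$ be the resolvent of the symmetric diffusion on $E_N$. It is smooth, $|g_N|\le\|G\|_\infty$, and
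\[
a_N^2:=\mu_N(g_N^2+|Dg_N|^2)=\mu_N(Gg_N)\le\|G\|_\infty^2 .
\]
Since $G=g_N-\dv_NDg_N$, Lemma~\ref{lem:ito} with $p=1$ gives $\E|\int_0^tG(X_s^N)\dd s|\le CK(t+\sqrt t)\,a_N$. It remains to prove that $a:=\limsup a_N\le\|G\|_{\W^{-1}}$.

Fix $R$. On $\{\Theta\le2R\}$, the point $\Pi_Nx$ stays in a compact subset of $E_N$, so $\chi_Rg_N\in\W^1$. On the same set, $\mathrm d\mu_N/\mathrm d\mu\to1$ uniformly, by \eqref{theta}. Therefore, as $N\to\infty$,
\begin{align*}
a_N^2&\le\mu(G\chi_Rg_N)+\|G\|_\infty^2\,\mu_N(1-\chi_R)+o(1),\\
\|\chi_Rg_N\|_{\W^1}&\le a_N+\|G\|_\infty\|D\chi_R\|_{L^2(\mu)}+o(1).
\end{align*}
We bound $\mu(G\chi_Rg_N)$ by $\|G\|_{\W^{-1}}\|\chi_Rg_N\|_{\W^1}$, and let first $N$ and then $R$ tend to infinity. By \eqref{cut}, this gives $a^2\le\|G\|_{\W^{-1}}\,a$.
\end{proof}

\section{Uniqueness and the Markov property}\label{sec:uniq}

The main result of this section is the following.

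\begin{thm}\label{thm:uniq}
Let $\rho$ be a probability measure on $E$ with bounded density with respect to $\mu$. There is exactly one law $\PP_\rho$ of an energy solution with initial law $\rho$, and
\begin{equation}\label{Prho}
\PP_\rho=\frac{\mathrm d\rho}{\mathrm d\mu}(X_0)\,\PP_\mu .
\end{equation}
Under $\PP_\mu$, $X$ is a stationary, time-homogeneous Markov process. In Theorem~\ref{thm:ex}, the whole sequence of laws converges to $\PP_\rho$.
\end{thm}

We solve the resolvent equation, and then show that its solution may be used as a test function in (c).

\begin{lem}\label{lem:res}
Let $z>0$ and $G\in\C_b$. There is $f_z\in\W^1$ with $|f_z|\le\|G\|_\infty/z$ such that
\begin{equation}\label{res}
z\mu(f_zg)+\mu\big((\M Df_z,Dg)\big)=\mu(Gg)\qquad\text{for all $g\in\W^1$ with $\Theta|Dg|\in L^2(\mu)$}.
\end{equation}
Moreover, $zf_z\to G$ weakly in $\W^1$ as $z\to\infty$.
\end{lem}

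\begin{proof}
Replace $\M$ by $\M_j=1+\lambda\A\mathbf 1_{\{\Theta\le j\}}$. This operator is bounded and $(\M_j\zeta,\zeta)=|\zeta|^2$. The Lax--Milgram theorem gives a solution $f^j\in\W^1$, valid for all test functions in $\W^1$. Testing with $(\pm f^j-\|G\|_\infty/z)_+$ shows that $|f^j|\le\|G\|_\infty/z$. The function $e=zf^j-G$ satisfies
\[
z\mu(e^2)+\mu(|De|^2)=-\mu\big((\M_jDG,De)\big)\le C\|\Theta DG\|_{L^2(\mu)}\|De\|_{L^2(\mu)} .
\]
Hence $z\mu(e^2)+\mu(|De|^2)\le C_G$, uniformly in $j$ and $z$. Let $f_z$ be a weak limit point of $f^j$ in $\W^1$. If $\Theta|Dg|\in L^2(\mu)$, then $\M_j^*Dg\to\M^*Dg$ in $L^2(\mu;\HH)$, which gives \eqref{res}. The bound on $e$ passes to the limit and gives the last assertion.
\end{proof}

\begin{prop}\label{prop:rep}
Let $X$ be an energy solution, and let $z$, $G$, $f_z$ be as in Lemma~\ref{lem:res}. If $\Gamma$ is bounded and measurable with respect to $(X_r)_{r\le s}$, then
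\begin{equation}\label{laplace}
\int_0^\infty e^{-zt}\,\E[\Gamma\,G(X_{s+t})]\dd t=\E[\Gamma f_z(X_s)].
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: additive functionals.} By (b), the map $\Lambda\mapsto\int_0^t\Lambda(X_s)\dd s$ extends from $L^2(\mu)$ to a bounded operator $I_t:\W^{-1}\to L^1(\Omega)$. By (a), (c), \eqref{Ln} and the boundedness of $L$,
\begin{equation}\label{mart}
f(X_t)-f(X_0)-I_t(Lf)\quad\text{is a martingale for every }f\in\W^1_\Theta .
\end{equation}

Suppose that $\Lambda\in\W^{-1}$ and $\Phi\in L^1(\mu)$ agree as functionals on $\C_b$. We claim that $I_t(\Lambda)=\int_0^t\Phi(X_s)\dd s$. By approximation, $\Lambda$ and $\Phi$ agree on $\W^1\cap L^\infty(\mu)$. Let $S$ be the self-adjoint generator of the Dirichlet form, and let $J_j=j(j-S)^{-1}$. This operator is symmetric and maps $L^\infty(\mu)$ into $\W^1\cap L^\infty(\mu)$. Hence $J_j\Lambda=J_j\Phi$, and this function lies in $L^2(\mu)$. As $j\to\infty$, it converges to $\Lambda$ in $\W^{-1}$ and to $\Phi$ in $L^1(\mu)$. The claim follows from (a) and (b).

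\emph{Step 2: localisation.} Write $f=f_z$. We first check that $\chi_Rf\in\W^1_\Theta$. Take uniformly bounded $f^j\in\C_b$ converging to $f$ in $\W^1$ and almost everywhere. Then $\chi_Rf^j\in\W^1_\Theta$ by Lemma~\ref{lem:theta}, and
\[
\Theta\,|D(\chi_R(f^j-f))|\le2R\,|D(f^j-f)|+C|f^j-f||D\Theta|\to0\qquad\text{in }L^2(\mu).
\]
For $g\in\C_b$, we use the product rule and test \eqref{res} with $\chi_Rg$. This gives
\[
\ip{L(\chi_Rf)}g=\mu(\Phi_R\,g)+\ip{\Lambda_R}g,
\]
where
\[
\Phi_R=\chi_R(zf-G)+(\M Df,D\chi_R),\qquad\ip{\Lambda_R}g=-\mu\big(f\,(\M D\chi_R,Dg)\big).
\]
Recall that $f$ is bounded, $Df\in L^2(\mu;\HH)$ and $\|\M\|\le C\Theta$. So \eqref{cut} implies that $\Phi_R\to zf-G$ in $L^1(\mu)$ and $\Lambda_R\to0$ in $\W^{-1}$. By Step 1, applied to $L(\chi_Rf)-\Lambda_R$,
\[
I_t(L(\chi_Rf))=\int_0^t\Phi_R(X_s)\dd s+I_t(\Lambda_R)\longrightarrow\int_0^t(zf-G)(X_s)\dd s\qquad\text{in }L^1(\Omega).
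\]
Letting $R\to\infty$ in \eqref{mart}, we find that $f(X_t)-f(X_0)-\int_0^t(zf-G)(X_s)\dd s$ is a martingale. Consequently the bounded function $y(t)=\E[\Gamma f(X_{s+t})]$ solves $y'=zy-\E[\Gamma G(X_{s+t})]$. This gives \eqref{laplace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Suppose that two energy solutions have the same joint law at times $t_1<\dots<t_j$. Apply \eqref{laplace} with $s=t_j$ and with $\Gamma$ a bounded function of the values at these times. The right-hand sides agree for all $z$. The map $t\mapsto\E[\Gamma G(X_{s+t})]$ is continuous, so it is determined by its Laplace transform. As $\C_b$ determines measures on $E$, the joint laws also agree when any later time is added. Induction from $t_1=0$ proves uniqueness. The convergence of the whole sequence follows.

Theorem~\ref{thm:ex} with $\rho_N=\bar\mu_N$ provides $\PP_\mu$, which is stationary. Definition~\ref{def:sol} is stable under reweighting by a bounded function of $X_0$, and this gives existence for every $\rho$ together with \eqref{Prho}.

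More generally, let $\Gamma\ge0$ be bounded, measurable with respect to $(X_r)_{r\le s}$, and of mean one. Under $\Gamma\PP_\mu$, the shifted process $X_{s+\cdot}$ is an energy solution. By uniqueness, its law is $\PP_\rho$, where $\rho$ has density $\E[\Gamma\,|\,X_s=\cdot\,]$. In view of \eqref{Prho}, this is the homogeneous Markov property.
\end{proof}

The coupling is not lost in the limit, as the next result shows.

\begin{prop}\label{prop:irr}
Different values of $\lambda$ give different laws $\PP_\mu$, and time reversal changes $\lambda$ into $-\lambda$. In particular, $X$ is not reversible if $\lambda\ne0$.
\end{prop}

\begin{proof}
The assertion on time reversal holds for \eqref{gal} with $\varepsilon_N=0$, by Lemma~\ref{lem:basic}, and it passes to the limit. By \eqref{laplace}, the law $\PP_\mu$ determines $f_z$ for every $G\in\C_b$. By Lemma~\ref{lem:res}, for $g\in\C$,
\[
z\,\mu((zf_z-G)g)=-\mu\big((\M D(zf_z),Dg)\big)\longrightarrow-\mu((DG,Dg))-\lambda\,\mu((\A DG,Dg))\qquad\text{as }z\to\infty .
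\]
It remains to see that the form $\mu((\A Df,Dg))$ is not identically zero. By density of $\C_b$ in $\W^1$, we may take $f\in\C$. Choose trigonometric polynomials $(h,\psi)\in\HH$ with $h\cdot\nabla\psi\ne0$, and put $f=\ip\varphi\psi$ and $g=\ip uh\ip\varphi{h\cdot\nabla\psi}$. For all large $n$, $\mu(gA^n_\infty f)=\mu(\ip\varphi{h\cdot\nabla\psi}^2)>0$. The left-hand side converges to $-\mu((\A Df,Dg))$.
\end{proof}

\section{Ergodicity and asymptotic stability}\label{sec:erg}

For any probability measure $\rho\ll\mu$, define $\PP_\rho$ by \eqref{Prho}, and let $P_t^*\rho$ be the law of $X_t$ under $\PP_\rho$. We write $\mathcal H(\cdot|\cdot)$ for relative entropy, and $\Ent_\rho(f^2)=\rho(f^2\log f^2)-\rho(f^2)\log\rho(f^2)$.

\begin{thm}\label{thm:erg}
There is $\alpha>0$, depending only on $\nu$ and $F$, such that
\[
\mathcal H(P_t^*\rho\,|\,\mu)\le e^{-\alpha t}\,\mathcal H(\rho\,|\,\mu)\qquad\text{for all }\rho\ll\mu\text{ and }t\ge0 .
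\]
Moreover, $P_t^*\rho\to\mu$ in total variation for every $\rho\ll\mu$. In particular, $\mu$ is ergodic, and it is the only invariant probability measure in its absolute continuity class.
\end{thm}

The proof rests on a logarithmic Sobolev inequality that is uniform in the cut-off. For the quartic measure without the constraint on the mean, much finer inequalities are proved in \cite{BD}. We give a direct argument for our measures, based on the ground state transformation as in \cite{Rosen}.

\begin{prop}\label{prop:lsi}
There is $C_0$ such that $\Ent_{\mu_N}(f^2)\le C_0\,\mu_N(|Df|^2)$ for all $N<\infty$ and $f\in\C$.
\end{prop}

\begin{proof}
\emph{Step 1: a defective inequality.} Put $\Gamma_0(f)=\|D_uf\|_0^2+\|D_\varphi f\|_{-1}^2$, so that $\Gamma_0(f)\le C|Df|^2$. Gross's inequality \cite{Gross} states that $\Ent_\gamma(g^2)\le2\gamma(\Gamma_0(g))$. The Gaussian number operator multiplies the $j$-th Wick power by $j$. It therefore maps $V_N$ to the functional $\tilde V_N$ built from the polynomial $rF'(r)$.

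Let $\mu_N(f^2)=1$ and $g=Z_N^{-1/2}e^{-V_N/2}f$. Expanding the square and integrating by parts,
\[
\mu_N(\Gamma_0(f))=\gamma\Big(\Gamma_0(g)+\tfrac14g^2\Gamma_0(V_N)+\tfrac12g^2\tilde V_N\Big)\ge\tfrac12\Ent_\gamma(g^2)+\tfrac12\gamma(g^2\tilde V_N).
\]
We also have $\Ent_{\mu_N}(f^2)=\Ent_\gamma(g^2)+\gamma(g^2V_N)+\log Z_N$. By the entropy inequality,
\begin{align*}
\Ent_{\mu_N}(f^2)-4\mu_N(\Gamma_0(f))&\le\gamma\big(g^2(V_N-2\tilde V_N)\big)-\Ent_\gamma(g^2)+\log Z_N\\
&\le\log\gamma\big(e^{V_N-2\tilde V_N}\big)+\log Z_N .
\end{align*}
The polynomial $2rF'-F$ is bounded from below, so the right-hand side is bounded by Proposition~\ref{prop:nelson}. By homogeneity,
\begin{equation}\label{def}
\Ent_{\mu_N}(f^2)\le C\,\mu_N(|Df|^2+f^2).
\end{equation}

\emph{Step 2: a uniform Poincar\'e inequality.} Suppose that $f^j\in\C$ has mean zero and variance one under $\mu_{N_j}$, and that $\mu_{N_j}(|Df^j|^2)\to0$. Put $g^j=\arctan f^j$. By \eqref{theta}, $\gamma\le C_R\,\mu_N$ on $\{\Theta\le2R\}$, for all $N$. The Gaussian Poincar\'e inequality then gives
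\[
\Var_\gamma(\chi_Rg^j)\le C_R\,\mu_{N_j}(|Df^j|^2)+C\gamma(|D\chi_R|^2).
\]
By \eqref{cut}, $\Var_\gamma(g^j)\to0$. Along a subsequence, $g^j$ converges to a constant in $\gamma$-probability. It does so in $\mu_{N_j}$-probability too, because the densities are bounded in $L^2(\gamma)$. By \eqref{def}, the functions $(f^j)^2$ are uniformly integrable under $\mu_{N_j}$. Hence $\mu_{N_j}(|f^j-c|^2)\to0$ for some $c\in\R$, which contradicts the normalisation. Thus $\Var_{\mu_N}(f)\le C\mu_N(|Df|^2)$, uniformly in $N$.

We conclude by \eqref{def} and Rothaus's inequality $\Ent_\rho(f^2)\le\Ent_\rho((f-\rho(f))^2)+2\Var_\rho(f)$; see \cite[Section 5.1]{BGL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
First let $\rho=\eta\mu$ with $\eta\in\C_b$ and $\inf\eta>0$. Start \eqref{gal} from $\rho_N=\eta\bar\mu_N/\mu_N(\eta)$, and let $\eta_t$ be the density at time $t$. The antisymmetric part of the generator does not contribute to the entropy production. By Proposition~\ref{prop:lsi},
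\[
\frac{\mathrm d}{\mathrm dt}\Ent_{\mu_N}(\eta_t)=-4\mu_N(|D\sqrt{\eta_t}|^2)\le-\alpha\Ent_{\mu_N}(\eta_t),\qquad\alpha=4/C_0 .
\]
Now $\mathcal H(\rho_N|\bar\mu_N)\to\mathcal H(\rho|\mu)$, and relative entropy is jointly lower semicontinuous under weak convergence. Theorem~\ref{thm:uniq} therefore gives the inequality for $\rho$.

Any density of finite entropy is an $L^1(\mu)$-limit of densities of this kind whose entropies converge. Since $P_t^*$ is a contraction in total variation, the inequality extends to all $\rho\ll\mu$. Pinsker's inequality and the same contraction give convergence in total variation.
\end{proof}

\appendix
\section{Trilinear estimates}\label{app:A}

\begin{lem}\label{lem:tri}
For all $n\le\infty$, the operators defined in \eqref{BR} satisfy
\begin{align}
|\ip{R_h^n\eta}\psi|&\le C\|h\|_1\|\eta\|_B\|\psi\|_1,\label{t1}\\
|\ip{B_h^n\eta}\psi|&\le C\|h\|_0\|\eta\|_{-1}\|\psi\|_1,\label{t2}\\
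|\ip{B_h^n\eta}\psi|&\le C\|h\|_{-2}\|\eta\|_1\|\psi\|_1,\label{t3}
\end{align}
and the defining sums converge absolutely. Suppose that $h$ or $\psi$ in \eqref{t1}--\eqref{t2}, or $\eta$ or $\psi$ in \eqref{t3}, is a fixed trigonometric polynomial. Then replacing $n$ by any $n'\ge n$ changes the form by at most $C'/n$ times the product of the other two norms, where $C'$ depends on the polynomial.
\end{lem}

\begin{proof}
Write $q=p-k$. We have $|m_h(p,k)|\le|\hat h(q)|\min\{|p|,|k|\}$. If $\theta(p,k)=1$, then $|1-|k|/|p||\le|q|/|p|$ and $|q|$ is the smallest of the three frequencies. If $\theta(p,k)=0$, then $\min\{|p|,|k|\}<2|q|$. Hence
\[
|r_h(p,k)|\le2|\hat h(q)|\min\{|p|,|k|,|q|\},\qquad|b_h(p,k)|\le\theta(p,k)\frac{|\hat h(q)|}{|k|}.
\]
Let $q$, $p$, $k$ range over the dyadic shells with indices $i$, $j$, $l$. The two largest indices differ by at most $2$. Young's inequality, followed by Cauchy--Schwarz on the smallest shell, gives
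\[
\sum_{p=k+q}|\hat h(q)||\hat\psi(p)||\hat\eta(k)|\le C\,2^{\min\{i,j,l\}}\|h_i\|_0\|\psi_j\|_0\|\eta_l\|_0 .
\]
For fixed $i$ and $j$, the sum of $4^{\min\{i,j,l\}}$ over the admissible $l$ is at most $C4^{\min\{i,j\}}$. Therefore
\[
|\ip{R_h^n\eta}\psi|\le C\|\eta\|_B\sum_{i,j}2^{-|i-j|}\,\big(2^i\|h_i\|_0\big)\big(2^j\|\psi_j\|_0\big),
\]
which gives \eqref{t1}. On the support of $\theta$ we have $|l-j|\le1$ and $i\le j$, so
\[
|\ip{B_h^n\eta}\psi|\le C\sum_{|l-j|\le1}2^{-j}\|\eta_l\|_0\|\psi_j\|_0\sum_{i\le j}2^i\|h_i\|_0 .
\]
The inner sum is at most $C2^j\|h\|_0$ and at most $C2^{3j}\|h\|_{-2}$. This gives \eqref{t2} and \eqref{t3}.

For the last assertion, let the fixed polynomial have frequencies at most $N_0$. We may assume $n\ge4N_0$. A triple that is present for $n'$ but not for $n$ has one frequency at most $N_0$ and the other two above $n/2$. In \eqref{t1}, let $v$ be whichever of $h$ and $\psi$ is not fixed. These triples contribute at most
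\[
C'\|\eta\|_B\sum_{2^j>n/2}\|v_j\|_0\le C'n^{-1}\|\eta\|_B\|v\|_1 .
\]
For $B_h$, the frequencies $p$ and $k$ are comparable, so such triples occur only when $h$ is the fixed argument. They then contribute at most $C'\sum_{2^j>n/2,\,|l-j|\le1}2^{-j}\|\eta_l\|_0\|\psi_j\|_0\le C'n^{-1}\|\eta\|_{-1}\|\psi\|_1$.
\end{proof}

\section{A priori estimates}\label{app:B}

In this appendix $N$ is finite, and $\mathcal G=L_N^N+\varepsilon_NK_N$ is the generator of \eqref{gal}.

\begin{lem}\label{lem:basic}
System \eqref{gal} is globally well posed and preserves $\bar\mu_N$. The space $C_c^\infty(E_N)$ is a core for its generator in $L^2(\bar\mu_N)$. The time reversal of the stationary solution solves \eqref{gal} with $(\lambda,\varepsilon_N)$ replaced by $(-\lambda,-\varepsilon_N)$.
\end{lem}

\begin{proof}
The energy $\mathcal E=\frac12\|u\|_0^2+\frac12\|\varphi\|_1^2+V_N$ has compact sublevel sets in $E_N$. The vector field $\mathcal G-S_N$ conserves $\mathcal E$ and has zero Euclidean divergence. It is therefore antisymmetric in $L^2(\bar\mu_N)$. Moreover, $\mathcal G\mathcal E=S_N\mathcal E\le C_N(\mathcal E+C_N)$, which excludes explosion. Invariance follows from Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}.

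Suppose that $g\in L^2(\bar\mu_N)$ is orthogonal to $(1-\mathcal G)C_c^\infty$. It is smooth by elliptic regularity. Test with $\xi^2g$, where $\xi=\chi(\mathcal E/R)$. Since $(\mathcal G-S_N)\xi=0$, we obtain
\[
\mu_N(\xi^2g^2+|D(\xi g)|^2)=\mu_N(g^2|D\xi|^2).
\]
The right-hand side tends to zero as $R\to\infty$, because $|D\mathcal E|=o(\mathcal E)$ at infinity. Hence $g=0$, and $C_c^\infty$ is a core. The same holds for the operator with opposite signs of $\lambda$ and $\varepsilon_N$, which is therefore the adjoint.
\end{proof}

The next estimate is a version of the ``It\^o trick'' of \cite{GuJ}. We prove it by the Feynman--Kac argument used for particle systems \cite[Appendix 1]{KL}.

\begin{lem}\label{lem:ito}
Let $X^N$ be stationary and let $\Xi:E_N\to\Pi_N\HH$ be smooth. For $1\le p<\infty$, with $C_p$ depending only on $p$,
\[
\Big\|\int_0^t\dv_N\Xi(X_s^N)\dd s\Big\|_{L^p(\Omega)}\le C_p\sqrt t\,\|\Xi\|_{L^{2p}(\mu_N;\HH)} .
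\]
\end{lem}

\begin{proof}
First let $\Xi$ have compact support, and put $\Phi=\dv_N\Xi-|\Xi|^2$. For $g\in C_c^\infty(E_N)$,
\[
\mu_N(g(\mathcal G+\Phi)g)=-\mu_N(|Dg+g\Xi|^2)\le0 .
\]
By Lemma~\ref{lem:basic}, the Feynman--Kac semigroup is then a contraction in $L^2(\bar\mu_N)$. Hence $\E\exp\int_0^t\Phi(X_s^N)\dd s\le1$. Cut-offs and Fatou's lemma extend this to every smooth $\Xi$.

Write $I=\int_0^t\dv_N\Xi(X^N_s)\dd s$ and $Q=\int_0^t|\Xi(X^N_s)|^2\dd s$. Applying the bound to $\pm\vartheta\Xi$, with $\vartheta>0$, gives $\E\exp(\vartheta|I|-\vartheta^2Q)\le2$. Thus $\vartheta\|I\|_{L^p(\Omega)}\le\vartheta^2\|Q\|_{L^p(\Omega)}+C_p$. By stationarity, $\|Q\|_{L^p(\Omega)}\le t\|\Xi\|_{L^{2p}}^2$. It remains to choose $\vartheta^{-1}=\sqrt t\,\|\Xi\|_{L^{2p}}$.
\end{proof}

\begin{lem}\label{lem:conv}
For $|k_a|\le N$ there is a quadratic form $\phi_a$ in $\Pi_Nu$ with $\|D\phi_a\|_{L^p(\mu_N;\HH)}\le C_p|k_a|\sqrt{\log N}$, such that for smooth $f$ on $E_N$,
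\[
K_Nf=\dv_N\Big(\sum_a\partial_af\,D\phi_a\Big)-\sum_a(D\partial_af,D\phi_a).
\]
\end{lem}

\begin{proof}
On $E_N$, write $\ip{u\cdot\nabla u}{e_a}=-\ip{u\otimes u}{\nabla e_a}=\sum_{b,c}t_{bc}u_bu_c$ with $t$ symmetric. We have $t_{bb}=0$, because $e_b\cdot\nabla e_b=0$. Bessel's inequality gives $\sum_ct_{bc}^2\le C|k_a|^2$. Set
\[
\phi_a=\sum_{b,c}\frac{t_{bc}\,u_bu_c}{\nu(|k_b|^2+|k_c|^2)} .
\]
Then $S_N\phi_a=-\ip{u\cdot\nabla u}{e_a}$, and the identity follows from the product rule. Moreover,
\[
\mu_N(|D\phi_a|^2)=2\sum_{b,c}\frac{t_{bc}^2}{\nu(|k_b|^2+|k_c|^2)}\le C|k_a|^2\log N .
\]
Since $D\phi_a$ is Gaussian under $\mu_N$, all its moments are comparable.
\end{proof}

\end{document}
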